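\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\hd}{{\mathcal D}}
\newcommand{\hn}{{\mathcal N}}
\newcommand{\hr}{{\mathcal R}}
\newcommand{\hz}{{\mathcal Z}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\rdim}{\mathrm{dim}_{\mathrm{Rok}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Two Rokhlin towers for $\Z^m$-actions]{Two Rokhlin towers for strongly outer $\Z^m$-actions on simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


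\begin{abstract}
We give a short proof of Liao's theorem on the Rokhlin dimension of strongly outer $\Z^m$-actions on simple nuclear $C^*$-algebras. One tower is assembled over the trace space by induction on dimension, and an explicit second tower covers its remainder. Under the original hypotheses, this lowers the bound from $4^m-1$ to the optimal value $1$.
\end{abstract}

\maketitle

\section{Introduction}

The nuclear dimension of Winter and Zacharias \cite{WZ10} is a basic measure of regularity for nuclear $C^*$-algebras. To estimate it for crossed products, Hirshberg, Winter, and Zacharias \cite{HWZ15} attached a \emph{Rokhlin dimension} to actions of $\Z$ and of finite groups. The definition was extended to $\Z^m$ in \cite{Sza15} and to residually finite groups in \cite{SWZ19}. Two facts explain its interest for $\Z^m$-actions:
\begin{itemize}
\item[(1)] If the action has finite Rokhlin dimension and the algebra has finite nuclear dimension, then the crossed product has finite nuclear dimension (\cite{Sza15}).
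\item[(2)] For many simple algebras, finite Rokhlin dimension follows from strong outerness, which is far easier to check (\cite{Lia16, Lia17}).
\end{itemize}
This paper gives a simpler proof of the theorem behind the second fact. The terminology is recalled in Section 2.

\begin{thm}\label{thm:intro}
Let $\alpha$ be an action of $\Z^m$, $m\geq 1$, on a unital simple separable nuclear $C^*$-algebra $A$ with $T(A)\neq\emptyset$. Assume that
\begin{enumerate}
\item[(1)] $A$ has property (SI),
\item[(2)] $\alpha$ is strongly outer,
\item[(3)] $\partial_eT(A)$ is compact and has finite covering dimension,
\item[(4)] every tracial state on $A$ is $\alpha$-invariant.
\end{enumerate}
Then $\rdim(\alpha)\leq 1$. In particular, $\rdim(\alpha)\leq 4^m-1$.
\end{thm}

The bound $4^m-1$ is Liao's \cite[Theorem 1.1]{Lia17}. Gardella and Hirshberg \cite{GH18}, and then Gardella, Hirshberg, and Vaccaro \cite{GHV22}, reached the bound $2$ for equivariantly $\hz$-stable actions, allowing residually finite amenable groups and more general trace spaces. Very recently Gardella \cite{Gar26} deduced from a classification theorem that strongly outer actions of amenable groups on unital simple separable stably finite nuclear $\hz$-stable algebras absorb the Bernoulli shift on $\hz$. The bound $1$ is known for outer actions on Kirchberg algebras \cite{Sza18}. We have not found it in the literature in the setting of Theorem \ref{thm:intro}.

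Results of this kind descend from the Rokhlin lemmas of Connes \cite{Con75} and Ocneanu \cite{Ocn85} and from the work of Kishimoto \cite{Kis95}. Since Sato \cite{Sat10} and Matui and Sato \cite{MS14}, the usual plan has been to find a tower whose remainder is small in trace, and then to treat the remainder with property (SI). We keep this plan and shorten both halves.

For the first half, Liao embeds matrix algebras into the fixed points of a central sequence $W^*$-bundle and extracts invariant orthogonal partitions of unity from them, while \cite{GHV22} develops equivariant complemented partitions of unity. We only ever interpolate between two towers, along a path of almost invariant projections taken from a single fiber. For the second half, Liao treats each generator by the matrix argument of \cite[Theorem 6.4]{Lia16}, equalizes the heights of the resulting towers, and multiplies over the generators. The papers \cite{GH18, GHV22} use equivariant property (SI) and model actions on dimension drop algebras. We write down two towers for the whole group in formula \eqref{eq:towers}, and check by a telescoping sum that they suffice. The substantial results we quote are those of Connes, Ocneanu, and Ozawa stated in Section 2. Nothing from \cite{Lia16, Lia17, GH18, GHV22} is used in the proof.

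Several ideas are borrowed. Importing a model action through Ocneanu's uniqueness theorem is a familiar device (see \cite{Wan14, GH18}). Induction over boundaries of open subsets of $\partial_eT(A)$ appears in Sato's \cite[Proposition 5.1]{Sat12}. Section 4 is the standard $\sigma$-ideal argument of Kirchberg and R\o rdam \cite{KR14}, in the equivariant form found in \cite[Section 4]{Lia17}. The averaging in Lemma \ref{lem:average} is that of \cite[Proposition 4.5]{MS14}, which Liao also uses. Finally, hiding one trivial representation among many regular ones by means of slowly varying weights is in the spirit of the model actions in \cite{GH18, GHV22} and of \cite{Kis95}.

The paper is arranged as follows. Section 2 collects the definitions and the quoted results. In Section 3 we construct a tower in the uniform $2$-norm, and in Section 4 we lift it to the central sequence algebra. Section 5 produces the second tower and proves Theorem \ref{thm:intro}. In Section 6 a Bernoulli shift shows that the bound is attained.

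\section{Preliminaries}

Let $\xi_1,\dots,\xi_m$ be the standard basis of $\Z^m$, and put $B_n=\{0,\dots,n-1\}^m$ and $Q_n=\Z^m/n\Z^m$. We write $\alpha^g$ for the automorphism given by $g\in\Z^m$, and $A_+^1$ for the set of positive contractions in $A$. The action $\alpha$ is \emph{strongly outer} if, for each $g\neq0$ and each $\alpha^g$-invariant $\tau\in T(A)$, the extension of $\alpha^g$ to $\pi_\tau(A)''$ is outer.

\begin{defn}[\cite{Sza15}]\label{defn:rdim}
We have $\rdim(\alpha)\leq d$ if for every $n\in\N$, $\e>0$, and finite set $S\subseteq A$ there are $f_v^{(\ell)}\in A_+^1$ ($v\in Q_n$, $0\leq\ell\leq d$) such that all of the elements
\[
\alpha^{\xi_i}(f_v^{(\ell)})-f_{v+\xi_i}^{(\ell)},\qquad
f_v^{(\ell)}f_{v'}^{(\ell)}\ \ (v\neq v'),\qquad
[f_v^{(\ell)},a]\ \ (a\in S),\qquad
1-\sum_{\ell,v}f_v^{(\ell)}
\]
have norm less than $\e$.
\end{defn}

\begin{rem}
Replacing the generators by any prescribed finite subset of $\Z^m$ gives the same notion, which is the one used in \cite{SWZ19, GHV22}. In \cite[Definition 2.2]{Lia17} the first inequality is printed for all $g\in\Z^m$, and it has to be read in this sense. Uniformity in $g$ is impossible already for the Bernoulli shift on $\bigotimes_{\Z^m}M_2$: there $\tau(f\alpha^g(f))\to\tau(f)^2$ as $g\to\infty$, so for $n\geq2$ every $f_v^{(\ell)}$ would have trace at most $\sqrt{2\e}$.
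\end{rem}

Set $K=\partial_eT(A)$ and $\|a\|_\tau=\tau(a^*a)^{1/2}$. We use freely that $\|xay\|_\tau\leq\|x\|\|a\|_\tau\|y\|$, and that $(\tau,a)\mapsto\|a\|_\tau$ is jointly continuous. By the Krein--Milman theorem,
\[
\|a\|_{2,u}:=\sup_{\tau\in T(A)}\|a\|_\tau=\sup_{\lambda\in K}\|a\|_\lambda .
\]
Fix a free ultrafilter $\omega$. Let $A_\omega$ be the norm ultrapower and $F(A)=A_\omega\cap A'$; the induced actions are again called $\alpha$. For $a=(a_j)_j\in A_\omega$ let $\|a\|_{2,\omega}=\lim_{j\to\omega}\|a_j\|_{2,u}$. This is the supremum of $\|a\|_\tau$ over the \emph{limit traces} $\tau(a)=\lim_{j\to\omega}\tau_j(a_j)$, where $\tau_j\in T(A)$. The elements with $\|a\|_{2,\omega}=0$ form the \emph{trace kernel ideal} $J_A$.

\begin{defn}[{\cite[Definition 2.6]{KR14}}]
The algebra $A$ has \emph{property (SI)} if, whenever $e,f\in F(A)$ are positive contractions with $e\in J_A$ and $\sup_k\|1-f^k\|_{2,\omega}<1$, some $w\in F(A)$ satisfies $w^*w=e$ and $fw=w$.
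\end{defn}

We quote the following results.

\smallskip
\noindent\textbf{(A)} (Connes \cite{Con76}, Ocneanu \cite{Ocn85}) An injective II$_1$ factor with separable predual is isomorphic to the hyperfinite factor $\hr$. If $\beta$ and $\beta'$ are pointwise outer actions of $\Z^m$ on $\hr$, then there are $\theta\in\Aut(\hr)$ and unitaries $u_g\in\hr$ with $\beta^g=\Ad(u_g)\circ\theta^{-1}\circ(\beta')^g\circ\theta$ for all $g$.

\smallskip
\noindent\textbf{(B)} (Ozawa \cite[Theorem 3]{Oza13}) Let $\overline A^u$ be the $C^*$-algebra of bounded $\|\cdot\|_{2,u}$-Cauchy sequences in $A$ modulo null sequences. If $K$ is compact, then $C(K)$ embeds unitally into the center of $\overline A^u$ with $\lambda(ca)=c(\lambda)\lambda(a)$ for $c\in C(K)$, $a\in A$, and $\lambda\in K$.

We need only one consequence: for every norm continuous $x:K\to A_+^1$ and $\eta>0$, there is $a\in A_+^1$ with
\begin{equation}\label{eq:ozawa}
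\|a-x(\lambda)\|_\lambda<\eta\qquad(\lambda\in K).
\end{equation}
Indeed, multiplication gives a $*$-homomorphism $\iota:C(K,A)\to\overline A^u$ with $\lambda(\iota(y))=\lambda(y(\lambda))$ for all $y$. Represent $\iota(x)$ by a Cauchy sequence in $A_+^1$, and let $a$ be a late term.

\smallskip
\noindent\textbf{(C)} (\cite[Chapter 1]{Eng78}) In a compact metrizable space of dimension at most $d$, each point has arbitrarily small open neighborhoods whose boundaries have dimension at most $d-1$. A finite union of closed sets of dimension at most $d-1$ has dimension at most $d-1$. Here dimension $-1$ means empty.

\smallskip
\noindent\textbf{(D)} (Kirchberg's $\e$-test, \cite[Lemma 3.1]{KR14}) Given functions $\phi^{(k)}_j:A_+^1\to[0,\infty)$ for $j,k\in\N$, put $\phi^{(k)}(x)=\lim_{j\to\omega}\phi_j^{(k)}(x_j)$ for sequences $x$ in $A_+^1$. If any finitely many of the $\phi^{(k)}$ can be made simultaneously as small as we wish, then all of them vanish at a common sequence.

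\smallskip
Throughout Sections 3--5, $A$ and $\alpha$ satisfy the hypotheses of Theorem \ref{thm:intro}.

\section{Tracial Rokhlin towers}

In this section $n\in\N$ is fixed, $Q=Q_n$, and $S$ always denotes a norm compact set of contractions in $A$.

\begin{defn}
Let $\lambda\in K$ and $\e>0$. A family $p=(p_v)_{v\in Q}$ in $A_+^1$ is an \emph{$(S,\e)$-tower at $\lambda$} if all of the elements
\[
p_v^2-p_v,\qquad \alpha^{\xi_i}(p_v)-p_{v+\xi_i},\qquad [p_v,a]\ \ (a\in S),\qquad 1-\sum_vp_v
\]
have $\|\cdot\|_\lambda$ less than $\e$. An element $r\in A_+^1$ is an \emph{$(S,\e)$-cut at $\lambda$} if the same holds for
\[
r^2-r,\qquad \alpha^{\xi_i}(r)-r,\qquad [r,a]\ \ (a\in S).
\]
\end{defn}

Since $S$ is compact, these are open conditions on $(\lambda,p)$ and on $(\lambda,r)$. Our aim is the following statement.

\begin{thm}\label{thm:tracial}
For all $S$ and $\e>0$, there is a family in $A_+^1$ which is an $(S,\e)$-tower at every $\lambda\in K$.
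\end{thm}

The first lemma supplies towers and cuts locally. The second uses a cut to pass from one tower to another.

\begin{lem}\label{lem:local}
Given $S$, $\e>0$, and $\lambda_0\in K$, there are an open neighborhood $U$ of $\lambda_0$, a family $q=(q_v)_{v\in Q}$ in $A_+^1$, and a norm continuous path $r:[0,1]\to A_+^1$ from $0$ to $1$ such that, at every $\lambda\in U$,
\begin{enumerate}
\item[(i)] $q$ is an $(S,\e)$-tower;
\item[(ii)] every $r(t)$ is an $(S\cup\{q_v:v\in Q\},\e)$-cut.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $A$ as a subalgebra of the injective finite factor $\hn=\pi_{\lambda_0}(A)''$. The action extends to a pointwise outer action $\beta$ on $\hn$. So $\hn$ is not a matrix algebra, and $\hn\cong\hr$.

Let $\Z^m$ act on $\hd=B(\ell^2Q)\otimes\hr$ by translation on the first factor and trivially on the second. The diagonal matrix units give projections $\bar q_v\in\hd$ which sum to $1$ and are permuted by the action. In $1\otimes\hr$ choose a $\|\cdot\|_2$-continuous path of projections $\bar r(t)$ from $0$ to $1$. These are invariant and commute with the $\bar q_v$.

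The product action $\beta'$ on $\hn\vt\hd\vt\hd\vt\cdots\cong\hr$ is pointwise outer because $\beta$ is. By (A), we may identify $\hn$ with this tensor product in such a way that $\beta^g=\Ad(u_g)\circ(\beta')^g$. All contractions in a sufficiently late copy of $\hd$ commute with $S\cup\{u_{\xi_1},\dots,u_{\xi_m}\}$ up to $\e/2$ in $\|\cdot\|_2$. Placed in that copy, $\bar q$ and $\bar r$ satisfy the inequalities in (i) and (ii) inside $\hn$, with $\e/2$ for $\e$.

By Kaplansky's density theorem, approximate in $\|\cdot\|_2$ the $\bar q_v$, and the values of $\bar r$ on a fine partition of $[0,1]$, by elements of $A_+^1$. Keep the endpoints $0$ and $1$, and interpolate linearly. This gives $q$ and $r$ uniformly as close to $\bar q$ and $\bar r$ as we wish, so we can arrange (i) and (ii) at $\lambda_0$. The elements estimated in (i) and (ii) form a norm compact subset of $A$, so the estimates persist near $\lambda_0$.
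\end{proof}

\begin{lem}\label{lem:mix}
Suppose that, at $\lambda$, the family $q$ is an $(S,\e)$-tower, $r$ is an $(S\cup\{q_v:v\in Q\},\e)$-cut, and $p$ is an $(S\cup\{r\},\e)$-tower. Then
\begin{equation}\label{eq:mix}
p'_v=rq_vr+(1-r)p_v(1-r)
\end{equation}
defines an $(S,10\e)$-tower at $\lambda$.
\end{lem}

\begin{proof}
We have $0\leq p'_v\leq r^2+(1-r)^2\leq1$. Treating the six factors in \eqref{eq:mix} one at a time bounds the commutators and the equivariance errors by $6\e$. The element
\[
1-\sum_vp'_v=r\Big(1-\sum_vq_v\Big)r+(1-r)\Big(1-\sum_vp_v\Big)(1-r)+2(r-r^2)
\]
has seminorm less than $4\e$. In $(p'_v)^2$, each of the two cross terms contains the factor $r-r^2$ and so has seminorm less than $\e$. Moreover
\[
rq_vr^2q_vr\approx rq_vrq_vr\approx r^2q_v^2r\approx rq_v^2r\approx rq_vr,
\]
with an error less than $\e$ at each step, and likewise for $1-r$ and $p_v$. Hence $\|(p'_v)^2-p'_v\|_\lambda<10\e$.
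\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tracial}]
We prove the following by induction on $d\geq-1$.
\begin{quote}
For every closed $X\subseteq K$ with $\dim X\leq d$, and all $S$ and $\e>0$, there is a norm continuous $p:K\to(A_+^1)^Q$ such that $p(\lambda)$ is an $(S,\e)$-tower at $\lambda$ for each $\lambda\in X$.
\end{quote}
For $d=-1$ take $p=0$. Let $d\geq0$ and $\delta=\e/10$. By (C) and compactness, $X$ is covered by relatively open sets $O_1,\dots,O_k$ whose boundaries in $X$ have dimension at most $d-1$, and such that $O_j\subseteq U_j$ for some triple $(U_j,q^j,r^j)$ given by Lemma \ref{lem:local} for $(S,\delta)$. Let $Y$ be the union of these boundaries, and let $S'=S\cup\bigcup_jr^j([0,1])$. Apply the induction hypothesis to $Y$, $S'$, and $\delta$ to obtain $p$. Then
\[
W=\{\lambda\in K: p(\lambda)\text{ is an $(S',\delta)$-tower at }\lambda\}
\]
is open and contains $Y$.

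The compact set $X\setminus W$ misses the boundary of each $O_j$, so the sets $O_j\setminus W$ form a clopen cover of it. Therefore $X\setminus W$ is a disjoint union of compact sets $C_j\subseteq U_j$. Choose continuous $c_j:K\to[0,1]$ with $c_j=1$ on $C_j$, and with pairwise disjoint closed supports $\supp c_j\subseteq U_j$. For $\lambda\in\supp c_j$, define $p'(\lambda)$ by \eqref{eq:mix} from $q^j$, $r^j(c_j(\lambda))$, and $p(\lambda)$. Elsewhere put $p'(\lambda)=p(\lambda)$. The two formulas agree where $c_j$ vanishes, so $p'$ is continuous.

If $\lambda\in C_j$, then $p'(\lambda)=q^j$. If $\lambda\in W$, then either $p'(\lambda)=p(\lambda)$ or Lemma \ref{lem:mix} applies. In every case $p'(\lambda)$ is an $(S,\e)$-tower at $\lambda$, which completes the induction.

Now take $X=K$ and tolerance $\e/2$, and replace each function $\lambda\mapsto p_v(\lambda)$ by an element of $A_+^1$ as in \eqref{eq:ozawa}. Since $\alpha$ preserves every $\|\cdot\|_\lambda$, the errors grow by at most $(|Q|+3)\eta$. A small $\eta$ gives the theorem.
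\end{proof}

\section{Lifting to the central sequence algebra}

By an \emph{exact tower} over $Q_n$ we mean a family $(f_v)_{v\in Q_n}$ of pairwise orthogonal positive contractions in $F(A)$ with $\alpha^g(f_v)=f_{v+g}$ for all $g$ and $v$. Its \emph{remainder} $1-\sum_vf_v$ is an invariant positive contraction.

\begin{lem}\label{lem:lift}
For every $n\in\N$ there is an exact tower $(f_v)_{v\in Q_n}$ with remainder in $J_A$ such that $\|1-f_0^k\|_{2,\omega}^2=1-n^{-m}$ for all $k\geq1$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:tracial} with $\e\to0$ and with increasing finite sets $S$ whose union is dense in the unit ball. We obtain positive contractions $p_v\in A_\omega$ whose images in $A_\omega/J_A$ are projections that sum to $1$, commute with $A$, and are permuted by $\alpha$. In particular, the images are pairwise orthogonal. Let $C$ be the separable invariant $C^*$-algebra generated by $A$ and all $\alpha^g(p_v)$, and put $I=C\cap J_A$.

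The ideal $I$ has an approximate unit $(u_j)$ which is quasicentral in $C$ \cite[Theorem 3.12.14]{Ped79}. For fixed $R\in\N$, the averages $R^{-m}\sum_{g\in B_R}\alpha^g(u_j)$ form another one, and each generator moves them by at most $2/R$ in norm. So (D) applies to the quantities
\[
\|x\|_{2,\omega},\qquad\|\alpha^{\xi_i}(x)-x\|,\qquad\|[x,c]\|,\qquad\|(1-x)b\|,
\]
where $c$ and $b$ run through countable dense subsets of $C$ and $I$. It yields an invariant positive contraction $e\in J_A\cap C'$ with $(1-e)I=0$.

Put $f_v=(1-e)p_v$. Multiplication by $1-e$ annihilates each of
\[
[p_v,a]\ \ (a\in A),\qquad p_vp_{v'}\ \ (v\neq v'),\qquad\alpha^g(p_v)-p_{v+g},\qquad1-\sum_vp_v .
\]
Hence $(f_v)$ is an exact tower with remainder $e$. Limit traces vanish on $J_A$, and they are invariant by hypothesis (4), so they all take the value $n^{-m}$ on $p_0$. As $(1-f_0^k)^2$ equals $1-p_0$ modulo $J_A$, the last assertion follows.
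\end{proof}

\section{A Rokhlin type theorem with two towers}

It remains to cover the remainder $e$. Call a family $(x_\iota)$ in $F(A)$ \emph{$e$-orthonormal} if $x_\iota^*x_\iota=e$ for all $\iota$ and $x_\iota^*x_\kappa=0$ for $\iota\neq\kappa$. In that case the $x_\iota x_\iota^*$ are pairwise orthogonal positive contractions, and a sum of $k$ distinct members of the family has norm at most $\sqrt k$.

\begin{lem}\label{lem:average}
Let $n,L\in\N$ and $\delta>0$. There are an exact tower $(h_v)_{v\in Q_n}$, with remainder $e$, and an $e$-orthonormal family $(s_{v,j})_{v\in Q_n,\,1\leq j\leq L}$ such that, for all $v$, $j$, and $i$,
\[
h_vs_{v,j}=s_{v,j}\qquad\text{and}\qquad\|\alpha^{\xi_i}(s_{v,j})-s_{v+\xi_i,j}\|\leq\delta .
\]
\end{lem}

\begin{proof}
Choose $R\in\N$ with $2R^{-1/2}\leq\delta$, and put $M=nRL$. Let $(f_x)_{x\in Q_M}$ be the tower of Lemma \ref{lem:lift}, with remainder $e$. Let $h_v$ be the sum of the $f_x$ with $x\equiv v$ modulo $n$. This is an exact tower over $Q_n$ with the same remainder.

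Property (SI) provides $w\in F(A)$ with $w^*w=e$ and $f_0w=w$. The translates $w_g=\alpha^g(w)$ satisfy $w_g^*w_g=e$ and $f_gw_g=w_g$. Hence they are $e$-orthonormal as $g$ runs through any set of points that are distinct modulo $M$. Also $h_vw_g=w_g$ when $g\equiv v$ modulo $n$. Representing $v$ by a point of $B_n$, set
\[
E_{v,j}=v+(j-1)nR\,\xi_1+nB_R,\qquad s_{v,j}=R^{-m/2}\sum_{g\in E_{v,j}}w_g .
\]
The $E_{v,j}$ are disjoint subsets of $B_M$ with $R^m$ points each. So the $s_{v,j}$ are $e$-orthonormal, and $h_vs_{v,j}=s_{v,j}$.

The set $E_{v,j}+\xi_i$ is either $E_{v+\xi_i,j}$ or its translate by $n\xi_i$. Thus $\alpha^{\xi_i}(s_{v,j})-s_{v+\xi_i,j}$ is either zero or $R^{-m/2}$ times a difference of two sums, each of $R^{m-1}$ $e$-orthonormal elements. Its norm is at most $2R^{-1/2}$.
\end{proof}

One may picture the $s_{v,j}$ as a basis of $L$ copies of the regular representation of $Q_n$, and $e^{1/2}$ as one additional invariant vector. We move the invariant vector of each copy one step towards $e^{1/2}$. If the copies carry slowly decreasing weights, the main effect on the total is to add $e$.

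\begin{proof}[Proof of Theorem \ref{thm:intro}]
Fix $n,L\in\N$, put $N=n^m$, and apply Lemma \ref{lem:average} with $\delta=L^{-2}$. Define
\[
y_0=e^{1/2},\qquad y_j=N^{-1/2}\sum_{v\in Q_n}s_{v,j},\qquad z_{v,j}=s_{v,j}+N^{-1/2}(y_{j-1}-y_j)
\]
for $1\leq j\leq L$. With the weights $t_j=1-(j-1)/L$, the two towers are
\begin{equation}\label{eq:towers}
a_v=h_v-\sum_{j=1}^Lt_j\,s_{v,j}s_{v,j}^*,\qquad b_v=\sum_{j=1}^Lt_j\,z_{v,j}z_{v,j}^*\qquad(v\in Q_n).
\end{equation}

\emph{Orthogonality.} The sum $c_v=h_v-a_v$ is a positive contraction, and $c_v=h_vc_vh_v\leq h_v$. So $0\leq a_v\leq h_v$, and the $a_v$ are pairwise orthogonal positive contractions.

Since $h_vs_{v,j}=s_{v,j}$ and the $h_v$ are orthogonal, we have $es_{v,j}=0$, and hence $y_0^*s_{v,j}=0$. It follows that $y_0,\dots,y_L$ are $e$-orthonormal, and that the elements $x_{v,j}=s_{v,j}-N^{-1/2}y_j$ satisfy
\begin{equation}\label{eq:x}
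y_k^*x_{v,j}=0\quad(0\leq k\leq L),\qquad\sum_vx_{v,j}=0 .
\end{equation}
In these terms,
\begin{equation}\label{eq:sz}
s_{v,j}=x_{v,j}+N^{-1/2}y_j,\qquad z_{v,j}=x_{v,j}+N^{-1/2}y_{j-1}.
\end{equation}
By the first identity in \eqref{eq:x}, $z_{v,j}^*z_{v',j'}=s_{v,j}^*s_{v',j'}$. So the $z_{v,j}$ are $e$-orthonormal, and the $b_v$ are pairwise orthogonal positive contractions.

\emph{The sum.} By \eqref{eq:sz} and the second identity in \eqref{eq:x},
\[
\sum_v\big(z_{v,j}z_{v,j}^*-s_{v,j}s_{v,j}^*\big)=y_{j-1}y_{j-1}^*-y_jy_j^* .
\]
As $y_0y_0^*=e$, summation by parts gives
\[
\sum_v(a_v+b_v)=1-e+\sum_{j=1}^Lt_j\big(y_{j-1}y_{j-1}^*-y_jy_j^*\big)=1-\frac1L\sum_{j=1}^Ly_jy_j^* .
\]
The $y_jy_j^*$ are orthogonal contractions, so this is within $1/L$ of $1$.

\emph{Equivariance.} Each generator fixes $y_0$ and moves the other $y_j$ by at most $N^{1/2}\delta$. Therefore $\|\alpha^{\xi_i}(z_{v,j})-z_{v+\xi_i,j}\|\leq3\delta$, and
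\[
\|\alpha^{\xi_i}(a_v)-a_{v+\xi_i}\|\leq2L\delta=\frac2L,\qquad\|\alpha^{\xi_i}(b_v)-b_{v+\xi_i}\|\leq6L\delta=\frac6L .
\]

Given $\e>0$ and a finite set $S\subseteq A$, take $L>6/\e$ and represent $a_v,b_v\in F(A)$ by sequences in $A_+^1$. For all indices in some member of $\omega$, the corresponding terms satisfy Definition \ref{defn:rdim} with $d=1$.
\end{proof}

\section{Example: the bound is attained}

\begin{example}
Let $\sigma$ be the Bernoulli shift on $\bigotimes_{\Z^m}\hz\cong\hz$. This algebra has a unique trace and no nontrivial projections \cite{JS99}, and it has property (SI) \cite{MS12}. The shift is strongly outer (\cite[Proposition 6.1]{Lia17}, following \cite{Sat10}). Thus $\rdim(\sigma)\leq1$ by Theorem \ref{thm:intro}.

Suppose that Definition \ref{defn:rdim} held with $d=0$. For $n=2$ and small $\e$, the element $f_0^{(0)}$ would be close in norm to its square and would have trace close to $2^{-m}$. Functional calculus would then produce a nontrivial projection in $\hz$. Hence $\rdim(\sigma)=1$ for every $m\geq1$.
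\end{example}

\begin{thebibliography}{99}

\bibitem{Con75} A. Connes, \emph{Outer conjugacy classes of automorphisms of factors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 383--419.

\bibitem{Con76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{Eng78} R. Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{Gar26} E. Gardella, \emph{A classification theorem for amenable, strongly outer actions}, arXiv:2612.11494.

\bibitem{GH18} E. Gardella and I. Hirshberg, \emph{Strongly outer actions of amenable groups on $\hz$-stable $C^*$-algebras}, arXiv:1811.00447.

\bibitem{GHV22} E. Gardella, I. Hirshberg, and A. Vaccaro, \emph{Strongly outer actions of amenable groups on $\hz$-stable nuclear $C^*$-algebras}, J. Math. Pures Appl. \textbf{162} (2022), 76--123.

\bibitem{HWZ15} I. Hirshberg, W. Winter, and J. Zacharias, \emph{Rokhlin dimension and $C^*$-dynamics}, Comm. Math. Phys. \textbf{335} (2015), 637--670.

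\bibitem{JS99} X. Jiang and H. Su, \emph{On a simple unital projectionless $C^*$-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{KR14} E. Kirchberg and M. R\o rdam, \emph{Central sequence $C^*$-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. \textbf{695} (2014), 175--214.

\bibitem{Kis95} A. Kishimoto, \emph{The Rohlin property for automorphisms of UHF algebras}, J. Reine Angew. Math. \textbf{465} (1995), 183--196.

\bibitem{Lia16} H.-C. Liao, \emph{A Rokhlin type theorem for simple $C^*$-algebras of finite nuclear dimension}, J. Funct. Anal. \textbf{270} (2016), 3675--3708.

\bibitem{Lia17} H.-C. Liao, \emph{Rokhlin dimension of $\Z^m$-actions on simple $C^*$-algebras}, Internat. J. Math. \textbf{28} (2017); arXiv:1608.01051.

\bibitem{MS12} H. Matui and Y. Sato, \emph{Strict comparison and $\hz$-absorption of nuclear $C^*$-algebras}, Acta Math. \textbf{209} (2012), 179--196.

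\bibitem{MS14} H. Matui and Y. Sato, \emph{$\hz$-stability of crossed products by strongly outer actions II}, Amer. J. Math. \textbf{136} (2014), 1441--1496.

\bibitem{Ocn85} A. Ocneanu, \emph{Actions of discrete amenable groups on von Neumann algebras}, Lecture Notes in Math. 1138, Springer, 1985.

\bibitem{Oza13} N. Ozawa, \emph{Dixmier approximation and symmetric amenability for $C^*$-algebras}, J. Math. Sci. Univ. Tokyo \textbf{20} (2013), 349--374.

\bibitem{Ped79} G. K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{Sat10} Y. Sato, \emph{The Rohlin property for automorphisms of the Jiang--Su algebra}, J. Funct. Anal. \textbf{259} (2010), 453--476.

\bibitem{Sat12} Y. Sato, \emph{Trace spaces of simple nuclear $C^*$-algebras with finite-dimensional extreme boundary}, arXiv:1209.3000.

\bibitem{Sza15} G. Szab\'o, \emph{The Rokhlin dimension of topological $\Z^m$-actions}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 673--694.

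\bibitem{Sza18} G. Szab\'o, \emph{Equivariant Kirchberg--Phillips-type absorption for amenable group actions}, Comm. Math. Phys. \textbf{361} (2018), 1115--1154.

\bibitem{SWZ19} G. Szab\'o, J. Wu, and J. Zacharias, \emph{Rokhlin dimension for actions of residually finite groups}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2248--2304.

\bibitem{Wan14} Q. Wang, \emph{Tracial Rokhlin property for actions of amenable groups on $C^*$-algebras}, arXiv:1410.8170.

\bibitem{WZ10} W. Winter and J. Zacharias, \emph{The nuclear dimension of $C^*$-algebras}, Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}

\end{document}
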